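\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amsthm,amssymb,thmtools,thm-restate,hyperref}
\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{formula}
\declaretheorem[sibling=theorem]{proposition}
\numberwithin{equation}{section}
\newcommand{\nw}{{\textnormal{new}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Newspaces over All Totally Real Fields]{Newspaces with Nebentypus over All Totally Real Fields: A Uniform Dimension Formula and Finiteness of Small Newspaces}
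\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ross showed that, apart from one infinite family of trivial spaces, only finitely many classical newspaces with nebentypus have dimension below a given bound. We prove this for Hilbert modular forms with the base field as one of the variables: there are finitely many exceptions in total, over all totally real fields of all degrees. Up to twisting, this remains true when the connected component of the local representation is prescribed at every place. Both results come from an asymptotic formula for traces of Hecke operators, whose error term saves a power and has an absolute implied constant. For fields of a fixed degree, we express the optimal error exponent in the dimension formula in terms of the growth of $2$-torsion in class groups. We also give applications to Atkin--Lehner signs, Hecke eigenvalues, and Hecke fields.
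\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a totally real field of degree $n$, discriminant $D$, and ring of integers $\OO$. Let $\fN\subseteq\OO$ be a nonzero ideal and $k=(k_v)_{v\mid\infty}$ a vector of integers $k_v\ge2$. Let $\chi$ be a finite order Hecke character of conductor $\ff\mid\fN$ with $\chi_v(-1)=(-1)^{k_v}$ for $v\mid\infty$. To the quadruple $(F,\fN,k,\chi)$ we attach the space $S_k^\nw(\fN,\chi)$ spanned by the Hilbert newforms of level $\fN$, weight $k$, and nebentypus $\chi$ \cite{shimura}. These newforms correspond to the cuspidal representations of $\GL_2(\A_F)$ with conductor $\fN$ and central character $\chi$ that are discrete series of weight $k_v$ at each real place.

For $F=\Q$, Ross \cite{ross} extended a dimension formula of Greg Martin \cite{gmartin} to arbitrary nebentypus. He deduced that the newspace of level $N$ and character of conductor $f$ vanishes when $2\mid f$ and $2\parallel N/f$. Outside this family, he showed that its dimension is at most $B$ in only finitely many cases \cite[Theorem 1.3]{ross}.

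We show that the field can be allowed to vary as well. Call $(F,\fN,k,\chi)$ \emph{obstructed} if some prime $\fp$ of norm $2$ satisfies $\fp\mid\ff$ and $\fp\parallel\fN/\ff$.

\begin{restatable}{theorem}{ThmSmall}\label{thm:small}
If $(F,\fN,k,\chi)$ is obstructed, then $S_k^\nw(\fN,\chi)=0$. For each $B\ge0$, only finitely many unobstructed quadruples $(F,\fN,k,\chi)$ satisfy $\dim S_k^\nw(\fN,\chi)\le B$. Here $F$ ranges over all totally real fields of all degrees.
\end{restatable}

This follows from a dimension formula that is uniform in $F$. For $v\mid\fN$, write $q=q_v$ for the norm of $v$, and let $r=v(\fN)$ and $\alpha=v(\ff)$. The local factors of Ross's main term, with $q$ in place of $p$, are
\begin{equation}\label{eqn:psinew}
\psi_v^\nw=q^r\cdot\begin{cases}
1-1/q&\text{if }\alpha=0,\ r=1,\\
1-1/q-1/q^2&\text{if }\alpha=0,\ r=2,\\
1+1/q&\text{if }\alpha\ge1,\ r=\alpha,\\
(1+1/q)(1-2/q)&\text{if }\alpha\ge1,\ r=\alpha+1,\\
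(1+1/q)(1-1/q)^2&\text{otherwise.}
\end{cases}
\end{equation}
Also put $M_0=2^{1-n}|\zeta_F(-1)|\prod_{v\mid\infty}(k_v-1)$. Throughout, \emph{implied constants depend only on their subscripts}. In particular, they do not depend on $F$ or $n$ unless this is indicated.

\begin{restatable}{theorem}{ThmDim}\label{thm:dim}
There is an absolute constant $\delta>0$ such that every quadruple satisfies
\[
\dim S_k^\nw(\fN,\chi)=M+O(M^{1-\delta}),\qquad\text{where } M=M_0\prod_{v\mid\fN}\psi_v^\nw.
\]
\end{restatable}

We actually work with much smaller spaces. A \emph{local type} at a finite place $v$ is a set $\Omega_v$ of representations of $\GL_2(F_v)$ with central character $\chi_v$, of one of the following two kinds.
\begin{enumerate}
\item A single discrete series representation $\sigma$. Its \emph{mass} is $m_v=\frac{q-1}2\dim\sigma'$, where $\sigma'$ is the Jacquet--Langlands transfer of $\sigma$ to the quaternion division algebra.
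\item All irreducible principal series $\xi_1\times\xi_2$ with $\xi_1\xi_2=\chi_v$ and a given unordered pair of restrictions $\xi_i|_{\OO_v^\times}$. Its \emph{mass} is $m_v=\psi(c)$, where $c$ is the conductor exponent of $\xi_1/\xi_2$, $\psi(0)=1$, and $\psi(c)=q^{c-1}(q+1)$ for $c\ge1$.
\end{enumerate}
The local types correspond to the connected components of the tempered dual with central character $\chi_v$. A \emph{type} $\Omega$ consists of $F$, $k$, $\chi$, and a local type at each finite place, unramified at almost all of them. Let $S(\Omega)$ be the span of the newforms of weight $k$ and nebentypus $\chi$ whose local components lie in the $\Omega_v$, and let $M(\Omega)=M_0\prod_v m_v$. Every newspace is a direct sum of spaces $S(\Omega)$. Twisting $\Omega$ by a finite order Hecke character preserves $\dim S(\Omega)$.

\begin{restatable}{theorem}{ThmTypes}\label{thm:types}
For each $B\ge0$, the types $\Omega$ with $\dim S(\Omega)\le B$, taken over all totally real fields, form finitely many twist classes.
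\end{restatable}

The main estimate of the paper also allows a Hecke operator. Let $\fa\subseteq\OO$ be a nonzero ideal such that $\Omega_v$ is unramified for all $v\mid\fa$. Let $\Tr(\Omega,\fa)=\sum_g\lambda_g(\fa)$, where $g$ runs over the newforms in $S(\Omega)$ and $\lambda_g(\fa)$ is the Hecke eigenvalue in the unitary normalization. Put $\kappa(\fa)=\chi(\fb)/\Nm\fb$ if $\fa=\fb^2$, and $\kappa(\fa)=0$ if $\fa$ is not a square.

\begin{restatable}{theorem}{ThmTrace}\label{thm:trace}
For every type $\Omega$ over every totally real field, and every $\eps>0$,
\[
\Tr(\Omega,\fa)=\kappa(\fa)M(\Omega)+O_\eps\big(\Nm\fa^{2+\eps}M(\Omega)^{9/10+\eps}\big).
\]
In particular, $\dim S(\Omega)=M(\Omega)+O_\eps(M(\Omega)^{9/10+\eps})$.
\end{restatable}

One would like a square root error term. When the degree is fixed, we can say exactly what this requires. Let $h_2$ and $h_2^+$ be the orders of the $2$-torsion in the class group and the narrow class group of $F$. Let $a_n$ be the infimum of the $a\ge0$ such that $h_2\ll_{n,a}D^a$ for totally real fields of degree $n$. Let $b_n$ be the infimum of the $b$ such that $|\dim S(\Omega)-M(\Omega)|\ll_{n,b}M(\Omega)^b$ for types over such fields.

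\begin{restatable}{theorem}{ThmExponent}\label{thm:exponent}
For every $n\ge1$, we have $b_n=\max\big(\frac12,\frac{1+2a_n}3\big)$. Over any one fixed field, the optimal exponent is $\frac12$.
\end{restatable}

Thus $b_1=b_2=\frac12$, using genus theory for $n=2$. The bound $a_n\le\frac12-\frac1{2n}$ of \cite{bstttz} gives $b_n\le\frac23-\frac1{3n}$ for $n\ge3$. The equality $b_n=\frac12$ is equivalent to $a_n\le\frac14$, which we do not prove for $n\ge3$. The constants in Theorems \ref{thm:small}--\ref{thm:trace} are effective, but we do not compute the lists of exceptions, as Ross did for newspaces over $\Q$ with $B\le1$.

The closest earlier result is due to Weinstein \cite{weinstein}. Over a fixed field, he counted Hilbert newforms with given inertial types and showed that only finitely many of these are missing, up to twisting. His constants depend on $F$. Also, inertial types do not separate unramified twists of a discrete series, and so in general do not determine Atkin--Lehner signs. For these coarser spaces, his error term is smaller than ours.

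Finer spaces over $\Q$ with trivial character were studied by Kimball Martin \cite{kmartin}, Knightly and Martin \cite{knightly-martin}, and Ross, van Lidth, Wolf, and Xue \cite{rlwx}. Padurariu, Park, and Voight \cite{ppv} listed the missing sign patterns in weight $2$ and squarefree level. They asked about general level, nebentypus, weight, and totally real field. The set of values taken by $\dim S_k^\nw(\Gamma_0(N))$ was studied by Booker and Lee \cite{booker-lee}.

Varying fields occur in work on Shimura curves of small genus \cite{lmr,fraczyk-raimbault} and on limit multiplicities \cite{fraczyk,matz,raimbault}, where the noncompact Lie group is fixed. The difficulty caused by involutions and by $2$-torsion in class groups already appears there. Zhang and Zhou \cite[Conjecture 4.1]{zhang-zhou} assume an asymptotic dimension formula over varying totally real fields in order to study product identities among eigenforms.

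Finally, we give two applications.

\begin{restatable}{theorem}{ThmSigns}\label{thm:signs}
Let $\chi$ be trivial, and let $S_k^{\nw,w}(\fN)$ be the span of the newforms with Atkin--Lehner signs $w=(w_v)_{v\mid\fN}$. This space is zero if some $v$ has $q_v=2$, $v(\fN)=2$, and $w_v=1$. Excluding this case, for each $B\ge0$ only finitely many $(F,\fN,k,w)$ satisfy $\dim S_k^{\nw,w}(\fN)\le B$.
\end{restatable}

The second extends a theorem of Serre \cite{serre} to varying fields. For fixed fields, compare \cite{binder,shin-templier}.

\begin{restatable}{theorem}{ThmEquid}\label{thm:equid}
Let $(F,\fN,k,\chi)$ run through a sequence of distinct unobstructed quadruples, each equipped with a prime $\fp\nmid\fN$ of the same norm $q$. Then the numbers $\lambda_g(\fp)/\sqrt{\chi(\fp)}$, for newforms $g\in S_k^\nw(\fN,\chi)$, become equidistributed with respect to
\[
\frac{q+1}{\pi}\cdot\frac{\sqrt{1-x^2/4}}{(q^{1/2}+q^{-1/2})^2-x^2}\,dx\qquad\text{on }[-2,2].
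\]
If moreover the $k_v$ are bounded and all of the same parity, then for each $B$ the proportion of newforms with Hecke field of degree at most $B$ tends to $0$.
\end{restatable}

Section \ref{sec:local} collects facts about local types, and Section \ref{sec:formula} gives an explicit trace formula. Section \ref{sec:bounds} bounds its terms. Section \ref{sec:dimension} proves Theorem \ref{thm:trace}. There, each prime of small norm costs a constant factor, and the number of such primes can be proportional to $n$. We pay for them with their contribution to the Odlyzko--Poitou discriminant bound, in the manner of Tsfasman and Vl\u{a}du\c{t} \cite{tv}. Section \ref{sec:small} proves Theorems \ref{thm:small}--\ref{thm:types}, Section \ref{sec:exponent} proves Theorem \ref{thm:exponent}, and Section \ref{sec:equid} proves Theorems \ref{thm:signs} and \ref{thm:equid}. The local orbital integrals are estimated in the appendix.

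\section{Local types and their masses}\label{sec:local}

Fix a finite place $v$ with uniformizer $\varpi$, and let $|x|_v=q^{-v(x)}$. Let $A$ be the quaternion division algebra over $F_v$, and $\mathfrak P$ the maximal ideal of its maximal order. Twists of the Steinberg representation have $\dim\sigma'=1$. For the other discrete series, we use the following.

\begin{formula}[\cite{carayol,tunnell}]\label{form:dimJL}
Let $\sigma$ be supercuspidal with conductor exponent $c$, minimal among its twists. Then $c\ge2$, $\sigma'$ is trivial on $1+\mathfrak P^{c-1}$, and
\[
\dim\sigma'=\begin{cases}2q^{(c-2)/2}&\text{if $c$ is even,}\\(q+1)q^{(c-3)/2}&\text{if $c$ is odd.}\end{cases}
\]
\end{formula}

Give $\PGL_2(\OO_v)$ volume $1$. Our test functions are compactly supported modulo the center and transform under it by $\chi_v^{-1}$. Let $U_r\subseteq\GL_2(\OO_v)$ consist of the matrices that are upper triangular modulo $\varpi^r$. For $r\ge\alpha=v(\ff)$, let $\phi_r$ be supported on $F_v^\times U_r$, with $\phi_r(zu)=\psi(r)\chi_v(zu_{22})^{-1}$; omit $u_{22}$ if $r=0$. By \cite{casselman}, a generic representation $\sigma$ with central character $\chi_v$ and conductor exponent $j$ satisfies
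\begin{equation}\label{eqn:casselman}
\tr\sigma(\phi_r)=\max(0,r-j+1).
\end{equation}
Moreover $j\ge\alpha$, with equality exactly for principal series with an unramified inducing character. (Supercuspidals have $j\ge\max(2,2\alpha)$; see \cite{tunnell}.)

Each local type has a test function $f_v$ such that
\begin{equation}\label{eqn:test}
f_v(1)=m_v,\qquad\tr\sigma(f_v)=\mathbf 1_{\Omega_v}(\sigma)\quad\text{for generic $\sigma$ with central character $\chi_v$}.
\end{equation}
For a principal series type, twist so that $\xi_2$ is unramified, take $\phi_c$, and twist back. For a discrete series $\sigma$, take a pseudo-coefficient \cite{kazhdan}. Its value at $1$ is the formal degree $\frac{q-1}2\dim\sigma'$. Its regular hyperbolic orbital integrals vanish, and for regular elliptic $\gamma$,
\begin{equation}\label{eqn:pseudo}
\int_{\PGL_2(F_v)}f_v(x^{-1}\gamma x)\,dx=-\overline{\tr\sigma'(\gamma)}.
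\end{equation}
Its trace on a character $\xi\circ\det$ is $-1$ if $\sigma=\mathrm{St}\otimes\xi$, and $0$ otherwise.

By \eqref{eqn:test} and the Plancherel formula, $m_v$ is the Plancherel measure of $\Omega_v$. Note that $m_v\ge\frac12$.

\begin{formula}\label{form:totalmass}
For $v\mid\fN$, the masses of the local types with central character $\chi_v$ and conductor exponent $r=v(\fN)$ add up to $\psi_v^\nw$. This is zero if $q=2$, $\alpha\ge1$, and $r=\alpha+1$. Otherwise it is at least $q^r/4$.
\end{formula}
\begin{proof}
Let $x_j$ be the total mass in conductor exponent $j$. The Plancherel formula and \eqref{eqn:casselman} show that $\sum_{j\le r}(r-j+1)x_j$ equals $\psi(r)$ for all $r\ge\alpha$. It equals $0$ for $r<\alpha$. Taking second differences in $r$ gives \eqref{eqn:psinew}, and the other claims can be read off from there.
\end{proof}

\begin{lemma}\label{lem:counttypes}
For $Y\ge\frac12$, the local types of mass at most $Y$ form at most $18Y^4$ classes under twisting by characters of $F_v^\times$. Each class contains at most $4|2|_v^{-1}$ types with a given central character.
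\end{lemma}
\begin{proof}
The twists of the Steinberg representation form one class, and no other class occurs if $Y<1$. The class of a principal series type is determined by $(\xi_1/\xi_2)|_{\OO_v^\times}$. Since $q^c\le Y$, there are at most $Y$ of these.

A minimal supercuspidal of conductor exponent $c$ has mass at least $q^{c/2}/2$. So $c\le c_0$, where $c_0$ is maximal with $q^{c_0}\le4Y^2$. After an unramified twist, $\sigma'$ factors through $A^\times/\varpi^{\mathbb Z}(1+\mathfrak P^{c_0-1})$. This group has order $2(q^2-1)q^{2c_0-4}\le16Y^4$, which proves the first claim.

For the second, a twist preserving the central character is quadratic, and $[F_v^\times:F_v^{\times2}]=4|2|_v^{-1}$.
\end{proof}

\section{An explicit trace formula for \texorpdfstring{$S(\Omega)$}{S(Omega)}}\label{sec:formula}

Fix $\Omega$ and $\fa$. Let $\Sigma$ be the set of finite places where $\Omega_v$ is not a twist of an unramified type. Let $S\subseteq\Sigma$ be the set of those where it is a discrete series, and put $P=\prod_{v\in\Sigma}q_v$.

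At a place with $\ell=v(\fa)>0$, we replace $f_v$ by the Hecke operator. That is, $f_v(zx)=q^{-\ell/2}\chi_v(z)^{-1}$ for integral matrices $x$ with $v(\det x)=\ell$, and $f_v=0$ elsewhere.

Call $\gamma\in\GL_2(F)$ \emph{totally elliptic} if $K=F[\gamma]$ is a CM field. Let $\fd$ and $\eta$ be the discriminant and the quadratic character of $K/F$. At a real place, the eigenvalues of $\gamma$ have arguments $\pm\theta_v$ with $0<\theta_v<\pi$. Put
\[
\Delta=\frac{(\tr\gamma)^2}{\det\gamma}-4,\qquad d_v=\frac{v(\Delta)-v(\fd)}2.
\]
The product formula for $\Delta$ reads
\begin{equation}\label{eqn:product}
\Nm\fd\prod_{v<\infty}q_v^{2d_v}=\prod_{v\mid\infty}4\sin^2\theta_v\le4^n.
\end{equation}
Let $T=K^\times/F^\times$, viewed as a torus in $\PGL_2$. For finite $v$, give the image of $\OO_{K_v}^\times$ in $T(F_v)$ volume $1$, and define
\[
J_v(\gamma)=q_v^{-d_v}\int_{T(F_v)\backslash\PGL_2(F_v)}f_v(x^{-1}\gamma x)\,dx.
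\]
Finally, let $\iota(\gamma)=2$ if $\tr\gamma=0$, and $\iota(\gamma)=1$ otherwise. The Selberg trace formula now takes the following form.

\begin{formula}\label{form:trace}
With $\gamma$ running over representatives of the totally elliptic conjugacy classes of $\PGL_2(F)$,
\[
\Tr(\Omega,\fa)=\kappa(\fa)M(\Omega)+\frac{2\sqrt D}{(-\pi)^n}\sum_\gamma\frac{L(1,\eta)}{\iota(\gamma)}\prod_{v\mid\infty}\sin\big((k_v-1)\theta_v\big)\prod_{v<\infty}J_v(\gamma)+R,
\]
where $|R|\le(h_2^++2^{\#(\Sigma\setminus S)})\Nm\fa^2$.
\end{formula}
\begin{proof}
At each real place, normalize Haar measure so that the discrete series of weight $k_v$ has formal degree $k_v-1$, and let $f_v$ be its pseudo-coefficient \cite{clozel-delorme}. The hyperbolic orbital integrals of $f_v$ vanish. With $\vol T(F_v)=1$, the elliptic ones equal $-\sin((k_v-1)\theta_v)/\sin\theta_v$. The trace of $f=\prod_vf_v$ on cusp forms is $\Tr(\Omega,\fa)$.

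Suppose first that $n+\#S\ge2$. Then the hyperbolic orbital integrals vanish at two places, and the simple trace formula \cite[\S7]{gelbart-jacquet} gives
\begin{multline*}
\Tr(\Omega,\fa)+\sum_{\xi^2=\chi}\tr(\xi\circ\det)(f)=\vol\big(\PGL_2(F)\backslash\PGL_2(\A_F)\big)f(1)\\
+\sum_\gamma\frac{\vol(T(F)\backslash T(\A_F))}{\iota(\gamma)}\int_{T(\A_F)\backslash\PGL_2(\A_F)}f(x^{-1}\gamma x)\,dx.
\end{multline*}
The Tamagawa number of $\PGL_2$ is $2$, which in our measures says that the first volume is $2^{1-n}|\zeta_F(-1)|$. So the identity term is $\kappa(\fa)M(\Omega)$. By the class number formula,
\[
\vol(T(F)\backslash T(\A_F))=\frac{h_K}{h_F[\OO_K^\times:\OO^\times]}=\frac{2\sqrt{D\,\Nm\fd}}{(2\pi)^n}L(1,\eta).
\]
Substituting \eqref{eqn:product} gives the stated sum over $\gamma$.

A character $\xi$ contributes only if its restriction to every $\OO_v^\times$ is the one dictated by $\Omega_v$. Two such characters differ by a quadratic character of the narrow class group, so there are at most $h_2^+$ of them. Each contributes at most $\Nm\fa^{-1/2}\sum_{\fb\mid\fa}\Nm\fb\le\Nm\fa^2$ in absolute value.

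It remains to consider $F=\Q$ and $S=\varnothing$. After twisting by a Dirichlet character of conductor prime to $\fa=(a)$, we have $S(\Omega)=S_k(\Gamma_0(N),\chi)$ with $\chi$ primitive modulo $N$. Here $\Sigma$ is the set of primes dividing $N$. The Eichler--Selberg formula \cite[Chapter 12]{cohen-stromberg} has the same identity, elliptic, and one-dimensional terms as above, together with a hyperbolic term. As $\chi$ is primitive, that term is a sum over the $d\mid a$ and the $N_1\mid N$ with $(N_1,N/N_1)=1$. In our normalization each summand has absolute value at most $1$, so it contributes at most $2^{\#\Sigma}a$ to $|R|$.
\end{proof}

Next we bound the local factors. Write $\zeta_v(s)=(1-q_v^{-s})^{-1}$ and $\mu_v=\zeta_v(2)m_v$. By the functional equation of $\zeta_F$,
\begin{equation}\label{eqn:mass}
M(\Omega)=\frac{2D^{3/2}}{(2\pi)^{2n}}\prod_{v\mid\infty}(k_v-1)\prod_{v<\infty}\mu_v.
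\end{equation}
Put $t(q)=2/q+(q+1)/q^{3/2}$, and define
\[
W_v=\begin{cases}2\zeta_v(1)&\text{if }v\in\Sigma\setminus S,\\
\min\big(t(q_v)\mu_v,\ |2|_v^{-1}\sqrt{8\mu_v}\big)&\text{if }v\in S.\end{cases}
\]
Then $W_v\ge2$ in the first case and $W_v\ge1$ in the second. The following lemma is proved in the appendix.

\begin{restatable}{lemma}{LemLocal}\label{lem:local}
Let $v$ be finite, and consider totally elliptic $\gamma$ with $J_v(\gamma)\ne0$.
\begin{enumerate}
\item If $v\notin S$, then $v(\det\gamma)\equiv v(\fa)\pmod2$, and $e_v:=d_v+v(\fa)/2$ is a non-negative integer.
\item If $v\notin\Sigma$, then $L_v(1,\eta)|J_v(\gamma)|\le\zeta_v(1)$. If also $e_v=0$, then $|J_v(\gamma)|\le1$.
\item If $v\in\Sigma\setminus S$, then $L_v(1,\eta)|J_v(\gamma)|\le W_v$.
\item If $v\in S$, then $v(\Delta)\ge0$ and $d_v\ge-\frac12$. Let $W_v^0$ and $W_v^1$ be the suprema of $L_v(1,\eta)|J_v(\gamma)|$ over the $\gamma$ with $v(\det\gamma)$ even and odd, respectively, an empty supremum being $0$. Then $W_v^0+W_v^1\le W_v$.
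\end{enumerate}
\end{restatable}

\section{Bounds that are uniform in the field}\label{sec:bounds}

We begin with the discriminant. Let $\nu(q)=\sum_{j\ge1}(q^j+1)^{-1}$. We will often use that $F$ has at most $n$ primes of any given norm.

\begin{lemma}[Odlyzko, Poitou]\label{lem:odlyzko}
For every $Q\ge1$, we have $D\gg_Q60^n\prod_{q_v\le Q}q_v^{4\nu(q_v)}$.
\end{lemma}
\begin{proof}
Let $u(x)=e^{-yx^2}$ with $y>0$, and let $\gamma_0$ be Euler's constant. The unconditional form of the explicit formula \cite{poitou} gives
\begin{multline*}
\log D\ge n\log(4\pi e^{1+\gamma_0})-n\int_0^\infty(1-u(x))\Big(\frac1{\sinh x}+\frac1{2\cosh^2(x/2)}\Big)dx\\
-4\int_0^\infty u(x)\,dx+4\sum_{v<\infty}\sum_{j\ge1}\frac{\log q_v}{q_v^j+1}\,u(j\log q_v).
\end{multline*}
Discard the places with $q_v>Q$. Replacing $u$ by $1$ in the first integral and in the remaining sum changes the right side by $n\cdot o(1)$ as $y\to0$, where the $o(1)$ depends only on $y$ and $Q$. Since $4\pi e^{1+\gamma_0}>60.8$, it suffices to fix $y$ small in terms of $Q$.
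\end{proof}

\begin{lemma}\label{lem:masslower}
We have $M_0\gg1$, $\prod_v\mu_v\ge2^{-n}P^{1/10}$, and $M(\Omega)\gg3^n(DP)^{1/10}$.
\end{lemma}
\begin{proof}
For $v\notin\Sigma$, we have $\mu_v\ge1$. For $v\in\Sigma$, we have $\mu_v\ge q_v^2/(2q_v+2)$. This is at least $q_v^{1/10}$ if $q_v\ge3$, and at least $\frac12q_v^{1/10}$ if $q_v=2$. That proves the second claim. The other two follow from \eqref{eqn:mass}, $D\gg60^n$, and $60^{7/5}>3\cdot8\pi^2$.
\end{proof}

Next, we count the classes in Formula \ref{form:trace}. A class of trace zero is determined by $\det\gamma$ modulo squares, and any other class is determined by $\Delta$. The following two lemmas treat these cases in turn.

\begin{lemma}\label{lem:selmer}
Let $X$ be the group of totally positive elements of $F^\times$ with even valuation at every finite place. Then $[X:F^{\times2}]=h_2^+$. For $1<s\le2$,
\[
h_2^+\ll\Big(\frac{\sqrt2}7\Big)^nD^{s/2}\prod_{v<\infty}(1+q_v^{-s}).
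\]
\end{lemma}
\begin{proof}
Let $F_+$ be the group of totally positive elements. Sending $x$ to the narrow class of $\sqrt{(x)}$ maps $X/F_+^2$ onto the $2$-torsion of the narrow class group. The kernel is the group of totally positive units modulo their squares, which has order $2^{n-1}$. Since $[F^{\times2}:F_+^2]=2^{n-1}$ as well, the first claim follows.

The Armitage--Fr\"ohlich theorem \cite{armitage-frohlich} states that $h_2^+\le2^{n/2}h_2$. By Zimmert \cite{zimmert}, for large $n$ every ideal class contains an integral ideal of norm at most $50.7^{-n/2}\sqrt D$. Using Minkowski's bound in the remaining degrees, every class contains one of norm at most some $Z\ll7^{-n}\sqrt D$. Modulo squares of classes, this ideal may be taken squarefree. Hence $h_2\le Z^s\prod_v(1+q_v^{-s})$, which gives the second claim.
\end{proof}

\begin{lemma}\label{lem:traces}
The number of $x\in\fa^{-1}$ with all conjugates in $[-2,2]$ is $O(n^3\Nm\fa^2)$.
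\end{lemma}
\begin{proof}
If $\fa=\OO$, then by Kronecker's theorem $x=\zeta+\zeta^{-1}$ for a root of unity whose order $j$ satisfies $\varphi(j)\le2n$. Then $j\le8n^2$, so there are at most $16n^3$ choices.

Now let $\fa\ne\OO$, and suppose that $x_1,\dots,x_r$ are distinct such elements in one of the $\Nm\fa^2$ cosets of $\fa$ in $\fa^{-1}$. The norm of $V=\prod_{i<j}(x_i-x_j)$ has absolute value at least $2^{r(r-1)/2}$. On the other hand, $V=\pm\det(C_{j-1}(x_i))$, where $C_0=1$ and $C_j(2\cos\theta)=2\cos j\theta$ for $j\ge1$. By Hadamard's inequality, each conjugate of $V$ has absolute value at most $(4r)^{r/2}$. Therefore $r-1\le n\log_2(4r)$, and $r\ll n^2$.
\end{proof}

Write $E=\Tr(\Omega,\fa)-\kappa(\fa)M(\Omega)$ and $H=4^nDP\,\Nm\fa$. By Lemma \ref{lem:masslower},
\begin{equation}\label{eqn:H}
H\ll M(\Omega)^{10}\,\Nm\fa.
\end{equation}

\begin{proposition}\label{prop:error}
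Let $0<\eps<1$ and $s=1+\eps$. Then
\[
|E|\ll_\eps\Nm\fa^2H^{3\eps}\,h_2^+\,\frac{\sqrt D}{\pi^n}\prod_{v\notin\Sigma}\zeta_v(s)\prod_{v\in\Sigma}W_v,
\]
where the products are over finite places.
\end{proposition}
\begin{proof}
Let $\gamma$ give a nonzero term in Formula \ref{form:trace}. The completed $L$-function
\[
(D\,\Nm\fd)^{z/2}\big(\pi^{-(z+1)/2}\Gamma(\tfrac{z+1}2)\big)^nL(z,\eta)
\]
is entire. For real $z>1$, its logarithmic derivative is the sum of $\operatorname{Re}(z-\rho)^{-1}>0$ over its zeros $\rho$. It is therefore increasing on $[1,\infty)$, and so $L(1,\eta)\le(D\,\Nm\fd)^{\eps/2}L(s,\eta)$.

We have the elementary inequalities $L_v(s,\eta)\le q_v^\eps L_v(1,\eta)$ and $\zeta_v(1)\le q_v^\eps\zeta_v(s)$. Treating $e_v=0$ and $e_v\ge1$ separately, Lemma \ref{lem:local}(2) then gives $L_v(s,\eta)|J_v|\le q_v^{2\eps e_v}\zeta_v(s)$ for $v\notin\Sigma$. Also, \eqref{eqn:product} and Lemma \ref{lem:local} give $D\,\Nm\fd\prod_{v\notin\Sigma}q_v^{2e_v}\le H$. Consequently,
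\begin{equation}\label{eqn:oneclass}
L(1,\eta)\prod_{v<\infty}|J_v|\le H^{2\eps}\prod_{v\notin\Sigma}\zeta_v(s)\prod_{v\in\Sigma}L_v(1,\eta)|J_v|.
\end{equation}

By Lemma \ref{lem:local}, we have $\Delta+2\in\fa^{-1}$, and all conjugates of $\Delta+2$ lie in $[-2,2]$. So Lemma \ref{lem:traces} leaves $O(n^3\Nm\fa^2)$ classes of nonzero trace. For each of them, the last product in \eqref{eqn:oneclass} is at most $\prod_{v\in\Sigma}W_v$.

Group the classes of trace zero according to the parities of $v(\det\gamma)$ for $v\in S$. The parities outside $S$ are fixed, so each group has at most $h_2^+$ members by Lemma \ref{lem:selmer}. The sum of the last product in \eqref{eqn:oneclass} over all these classes is thus at most
\[
h_2^+\prod_{v\in\Sigma\setminus S}W_v\prod_{v\in S}(W_v^0+W_v^1)\le h_2^+\prod_{v\in\Sigma}W_v.
\]
Finally, $n^3\ll_\eps H^\eps$. The term $R$ obeys the claimed bound because $\sqrt D\gg\pi^n$ and $\prod_{v\in\Sigma}W_v\ge2^{\#(\Sigma\setminus S)}$.
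\end{proof}

\section{The dimension of \texorpdfstring{$S(\Omega)$}{S(Omega)}}\label{sec:dimension}

We now compare Proposition \ref{prop:error} with \eqref{eqn:mass}, one place at a time.

\ThmTrace*

\begin{proof}
Let $0<\eps<1$ and $s=1+\eps$. Put $Y_v=(1+q_v^{-s})\zeta_v(s)$ for $v\notin\Sigma$, and $Y_v=(1+q_v^{-s})W_v$ for $v\in\Sigma$. Proposition \ref{prop:error} and Lemma \ref{lem:selmer} give
\begin{equation}\label{eqn:E1}
|E|\ll_\eps\Nm\fa^2H^{4\eps}\Big(\frac{\sqrt2}{7\pi}\Big)^nD\prod_{v<\infty}Y_v.
\end{equation}
Define $G(2)=3.3$, $G(3)=2.2$, $G(4)=1.7$, $G(5)=1.5$, and $G(q)=(1+q^{-s})/(1-q^{-s})$ for $q\ge7$. We claim that
\begin{equation}\label{eqn:Y}
Y_v\le|2|_v^{-1/5}\,G(q_v)\,\mu_v^{9/10}.
\end{equation}
For $v\notin\Sigma$, this holds because $\mu_v\ge1$ and $Y_v\le G(q_v)$. For $v\in\Sigma\setminus S$, it is enough to check that $W_v\le\mu_v^{9/10}$. If $q_v\ge3$, then $W_v\le3$ and $\mu_v\ge4$. If $q_v=2$, then no character has conductor exponent $1$, so $\mu_v\ge6$, while $W_v=4$. Both cases are as required.

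For $v\in S$, a weighted geometric mean of the two bounds defining $W_v$ gives
\[
W_v\le|2|_v^{-1/5}\big(8\,t(q_v)^8\big)^{1/10}\mu_v^{9/10}.
\]
For $q=2,3,4,5$, the number $(8t(q)^8)^{1/10}$ is less than $2.2$, $1.65$, $1.36$, $1.17$, respectively. It is less than $1$ for $q\ge7$, since $t$ is decreasing and $t(7)<0.72$. Multiplying by $1+q^{-s}$ proves \eqref{eqn:Y}.

Choose $Q\ge5$, depending only on $\eps$, so that the product of $G(q)$ over the prime powers $q>Q$ is at most $4^\eps$. Then $\prod_{q_v>Q}G(q_v)\le H^\eps$. Also, $\prod_{v<\infty}|2|_v^{-1}=2^n$, and $\prod_v\mu_v\le(2\pi)^{2n}D^{-3/2}M(\Omega)$ by \eqref{eqn:mass}. Inserting \eqref{eqn:Y} in \eqref{eqn:E1} leaves the power $D^{-7/20}$. Applying Lemma \ref{lem:odlyzko} to it, we obtain
\begin{equation}\label{eqn:E2}
|E|\ll_\eps\Nm\fa^2H^{5\eps}M(\Omega)^{9/10}\bigg(\frac{2^{7/10}(2\pi)^{9/5}}{7\pi\cdot60^{7/20}}\bigg)^n\prod_{q_v\le Q}\frac{G(q_v)}{q_v^{7\nu(q_v)/5}}.
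\end{equation}
The number raised to the $n$-th power is $0.48\ldots<\frac12$.

We have $\nu(2)>0.75$, $\nu(3)>0.4$, and $\nu(4)>0.278$. So the factors of the last product with $q_v=2,3,4$ are less than $1.6$, $1.2$, $1$, respectively. For $q\ge5$, we have $\nu(q)\ge\frac1{q+1}+\frac1{q^2+1}\ge\frac1q$ and
\[
q\log G(q)\le q\log\frac{q+1}{q-1}\le5\log\frac32<\frac75\log5\le\frac75\log q.
\]
Hence all the remaining factors are less than $1$.

The last two factors of \eqref{eqn:E2} together are therefore at most $(0.5\cdot1.6\cdot1.2)^n<1$. By \eqref{eqn:H}, we conclude that $|E|\ll_\eps\Nm\fa^{2+5\eps}M(\Omega)^{9/10+50\eps}$. Replacing $\eps$ by $\eps/50$ finishes the proof.
\end{proof}

\section{When \texorpdfstring{$\dim S(\Omega)$ or $\dim S_k^\nw(\fN,\chi)$}{the dimension} is small}\label{sec:small}

\ThmTypes*

\begin{proof}
If $\dim S(\Omega)\le B$, then $M(\Omega)\ll B+1$ by Theorem \ref{thm:trace}. Lemma \ref{lem:masslower} bounds $n$, $D$, and $P$. By Hermite's theorem, we may then fix $F$ and $\Sigma$. Each local mass is at least $\frac12$, so the $k_v$ and $m_v$ are bounded. By Lemma \ref{lem:counttypes}, we may also fix $k$ and the local twist class of every $\Omega_v$.

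Let $\Omega^0$ be one type with these data. Any other has $\Omega_v=\Omega_v^0\otimes\xi_v$, with almost all $\xi_v$ unramified. The $\xi_v$ define a character $\xi$ of $\prod_v\OO_v^\times$. Its square is the restriction of the ratio of the two central characters. This ratio is trivial at infinity, so $\xi^2$ is trivial on $\OO^\times$. Thus there are at most $2^n$ possibilities for $\xi|_{\OO^\times}$.

If two types give the same restriction, then the ratio of their characters $\xi$ extends to a finite order Hecke character. After twisting by it, the two types differ at each finite place by an unramified twist. This leaves at most $h_F$ choices of central character. Each choice determines $\Omega_v$ for $v\notin S$, and leaves at most two options for each $v\in S$. So the fixed data account for at most $2^{n+\#S}h_F$ twist classes.
\end{proof}

To reach the newspace, we must add up many types without losing the power saving.

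\begin{proposition}\label{prop:families}
Fix $(F,\fN,k,\chi)$. For each $v\mid\fN$, choose a finite set of local types of total mass $\psi_v\ge q_v/4$. Let $\mathcal T$ be the set of types that are unramified away from $\fN$ and lie in the chosen set at each $v\mid\fN$. Put $M=M_0\prod_{v\mid\fN}\psi_v$. Then for $\fa$ prime to $\fN$ and an absolute constant $\delta>0$,
\[
\sum_{\Omega\in\mathcal T}\Tr(\Omega,\fa)=\kappa(\fa)M+O(\Nm\fa^3M^{1-\delta}).
\]
\end{proposition}
\begin{proof}
We have $M=\sum_{\Omega\in\mathcal T}M(\Omega)$. By Theorem \ref{thm:trace}, it suffices to show that $\rho=M^{-1}\sum_{\Omega\in\mathcal T}M(\Omega)^{19/20}$ is $O(M^{-\delta})$. A first bound is $\rho\ll3^{-n/20}$, from Lemma \ref{lem:masslower}.

For a second bound, write $\rho=M_0^{-1/20}\prod_{v\mid\fN}\rho_v$. Here $\rho_v=\psi_v^{-1}\sum m_v^{19/20}$, summed over the chosen local types. Split this sum at $m_v=Y$, where $Y=\psi_v^{1/6}\ge2^{-1/6}$. Lemma \ref{lem:counttypes} gives
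\[
\rho_v\le72|2|_v^{-1}Y^{4+19/20-6}+Y^{-1/20}\le100|2|_v^{-1}\psi_v^{-1/120}.
\]
Since $\psi_v\ge q_v/4$, the number $100\psi_v^{-1/240}$ is bounded, and exceeds $1$ at only $O(n)$ places. As $M_0\gg1$, it follows that $\rho\ll C^nM^{-1/240}$ for an absolute constant $C$.

Fix $0<y<1$ with $C^y3^{-(1-y)/20}\le1$. Taking the geometric mean of the two bounds with weights $1-y$ and $y$ gives $\rho\ll M^{-y/240}$.
\end{proof}

\ThmDim*

\begin{proof}
If the quadruple is obstructed, then by Formula \ref{form:totalmass} some place has no local type of the required conductor and central character. So both the dimension and $M$ are zero. Otherwise, apply Proposition \ref{prop:families} with $\fa=\OO$, choosing at each $v\mid\fN$ all local types of conductor exponent $v(\fN)$.
\end{proof}

\ThmSmall*

\begin{proof}
We have just seen the first claim. For the second, Theorem \ref{thm:dim} gives $M\ll B+1$. An unobstructed quadruple has at least one type $\Omega$, and $M\ge M(\Omega)\gg3^nD^{1/10}$. This leaves finitely many fields.

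For each field, $\prod_v(k_v-1)\prod_{v\mid\fN}\psi_v^\nw$ is bounded. Since $\psi_v^\nw\ge q_v^{v(\fN)}/4$, this leaves finitely many $k$ and $\fN$. Finally, $\chi$ is a character of the finite narrow ray class group modulo $\fN$.
\end{proof}

\section{The optimal error term in a fixed degree}\label{sec:exponent}

\ThmExponent*

\begin{proof}
Take $\fa=\OO$. For $v\in\Sigma$, we have $W_v\le3|2|_v^{-1}\mu_v^{1/2}$. Moreover, $3^{\#\Sigma}\ll_{n,\eps}P^\eps$, $\zeta_F(1+\eps)\ll_{n,\eps}1$, and $h_2^+\le2^nh_2$. So Proposition \ref{prop:error}, \eqref{eqn:mass}, and \eqref{eqn:H} give
\[
|E|\ll_{n,\eps}h_2D^{-1/4}M(\Omega)^{1/2+\eps}.
\]
By \eqref{eqn:mass} and Lemma \ref{lem:masslower}, we have $D\ll_nM(\Omega)^{2/3}$. Both upper bounds follow.

For the lower bounds, we use $L(1,\eta)\gg_{n,\eps}(D\,\Nm\fd)^{-\eps}$, from the Brauer--Siegel theorem in bounded degree \cite{brauer}. Take $\chi$ trivial and all $k_v=2$, so that the sines in Formula \ref{form:trace} are positive. If $\Omega_v$ is unramified, then $f_v$ is the characteristic function of $\PGL_2(\OO_v)$, and $J_v\ge0$. If in addition $\tr\gamma=0$ and $v(\det\gamma)$ is even, then the lattice $\OO_{K_v}$ contributes to the orbital integral, and $J_v\ge q_v^{-d_v}\ge|2|_v$.

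First fix $F$, and let $\fp$ run over the odd primes with a totally positive generator $\varpi$. Let $\Omega^+$ and $\Omega^-$ be unramified away from $\fp$. At $\fp$, let them be the Steinberg representation and its unramified quadratic twist. Then $M(\Omega^+)=M(\Omega^-)\asymp_F\Nm\fp$.

In the formula for $\dim S(\Omega^+)-\dim S(\Omega^-)$, the classes with $v_\fp(\det\gamma)$ even cancel. By \eqref{eqn:pseudo}, the others all contribute with the same sign. The class of trace $0$ and determinant $\varpi$ has $|J_\fp|=\frac12\sqrt{\Nm\fp}$, while $R=O_F(1)$. So for large $\Nm\fp$, one of the two types has $|E|\gg_{F,\eps}\Nm\fp^{1/2-\eps}$. Thus no exponent below $\frac12$ is possible over $F$.

Next let $n\ge2$, let $F$ vary, and let $\Omega$ be unramified everywhere. Then $M(\Omega)\asymp_nD^{3/2}$, and all elliptic terms have the sign $(-1)^n$. By Lemma \ref{lem:selmer}, there are $h_2^+$ classes of trace zero with determinant in $X$. Each has $\Nm\fd\le4^n$, and so contributes $\gg_{n,\eps}D^{1/2-\eps}$ in absolute value. Since $|R|\le h_2^++1$, we get $|E|\gg_{n,\eps}h_2D^{1/2-\eps}$ for large $D$. Hence $a_n+\frac12\le\frac32b_n$.
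\end{proof}

\section{Equidistribution of characters, signs, and eigenvalues}\label{sec:equid}

The main term of Theorem \ref{thm:dim} depends on $\chi$ only through $\ff$. So for large $M$, two characters of the same conductor give newspaces whose dimensions have ratio $1+O(M^{-\delta})$. This extends the asymptotic part of \cite[Theorem 1.6]{ross} to all totally real fields at once. We now treat signs and eigenvalues.

\ThmSigns*

\begin{proof}
The Atkin--Lehner sign is constant on each local type; for $\xi\times\xi^{-1}$ it is $\xi(-1)$. Let $y_j$ be the sum of sign times mass over the local types of conductor exponent $j$, so that $y_0=1$.

For $r\ge1$, the translate of $\phi_r$ by $\left(\begin{smallmatrix}0&1\\\varpi^r&0\end{smallmatrix}\right)$ vanishes at the identity. In a representation of conductor exponent $j\le r$, this matrix reverses the usual basis of $U_r$-fixed vectors and multiplies it by the sign. So the trace is the sign if $r-j$ is even, and $0$ otherwise. The Plancherel formula gives $y_r+y_{r-2}+\cdots=0$. Therefore $y_2=-1$, and $y_j=0$ for $j\ne0,2$.

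It follows that the local types with conductor exponent $r=v(\fN)$ and sign $w_v$ have total mass
\[
\psi_v=\tfrac12\big(\psi_v^\nw-w_v\mathbf 1_{r=2}\big).
\]
This is zero if $q_v=2$, $r=2$, and $w_v=1$. In every other case, it is at least $\max(q_v/4,\,q_v^r/8)$. So Proposition \ref{prop:families} applies, and we conclude as in the proof of Theorem \ref{thm:small}.
\end{proof}

\ThmEquid*

\begin{proof}
We follow \cite{serre}. The proof of Theorem \ref{thm:small} shows that $M\to\infty$ along the sequence. By unitarity, $x_g=\lambda_g(\fp)/\sqrt{\chi(\fp)}$ is real, with $|x_g|\le q^{1/2}+q^{-1/2}$. Define the polynomials $X_\ell$ by $X_\ell(2\cos\theta)=\sin((\ell+1)\theta)/\sin\theta$. Then $X_\ell(x_g)=\lambda_g(\fp^\ell)/\chi(\fp)^{\ell/2}$.

By Proposition \ref{prop:families}, the average of $X_\ell(x_g)$ tends to $q^{-\ell/2}$ for even $\ell$, and to $0$ for odd $\ell$. These are the integrals of $X_\ell$ against the stated measure \cite[\S2]{serre}. The $X_\ell$ span all polynomials, so the first claim follows.

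Under the extra hypotheses, let $k_0=\max_vk_v$. Then $q^{(k_0-1)/2}\lambda_g(\fp)$ is an algebraic integer in the Hecke field, and its conjugates are the corresponding eigenvalues of newforms of permuted weight \cite[\S2]{shimura}. These conjugates are thus bounded. If the degree is at most $B$, then $|x_g|$ lies in a fixed finite set. The limit measure has no atoms, which proves the second claim.
\end{proof}

\section{Appendix}

Here we estimate the local orbital integrals.

\LemLocal*

\begin{proof}
Write $q=q_v$, $d=d_v$, $L=L_v(1,\eta)$, and $T=T(F_v)$. Let $R_i=\OO_v+\varpi^i\OO_{K_v}$, and let $T_i$ be the image of $R_i^\times$ in $T$. The index $u_i=[T_0:T_i]$ is $1$ for $i=0$ and $q^i/L$ for $i\ge1$. Since $L\le\zeta_v(1)$,
\begin{equation}\label{eqn:usum}
L\sum_{i=0}^eu_i\le q^e\zeta_v(1).
\end{equation}
If $\gamma$ is integral and $\OO_v[\gamma]=R_e$, then $d=e-v(\det\gamma)/2$. Neither scaling $\gamma$ nor twisting $\Omega_v$ by a unitary character changes $|J_v|$.

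\emph{Claims (1) and (2).} Let $v\notin S$. Every lattice in $K_v$ is a $K_v^\times$-multiple of exactly one $R_i$. Therefore
\begin{equation}\label{eqn:lattices}
J_v=q^{-d}\sum_{i\ge0}u_i\tau_i,\qquad\tau_i=\int_{\PGL_2(\OO_v)}f_v(x^{-1}\gamma_ix)\,dx,
\end{equation}
where $\gamma_i$ is the matrix of $\gamma$ in a basis of $R_i$. By the support of $f_v$, we can scale $\gamma$ to be integral with $v(\det\gamma)=v(\fa)$. Then $\OO_v[\gamma]=R_{e_v}$, which proves (1), and $\tau_i=0$ for $i>e_v$. If $v\notin\Sigma$, then $|\tau_i|\le q^{-v(\fa)/2}$. So $|J_v|\le q^{-e_v}\sum_{i\le e_v}u_i$, and (2) follows from \eqref{eqn:usum}.

\emph{Claim (3).} We may assume that $f_v=\phi_c$, where $\chi_v$ has conductor exponent $c\ge1$. Here $e_v=d$. Up to a factor of modulus $1$, $\tau_i$ is the sum of $\chi_v(\lambda)$ over the lines in $\mathbb P^1(\OO_v/\varpi^c)$ fixed by $\gamma_i$, with $\lambda$ the eigenvalue on the line. In particular, $|\tau_i|\le\psi(c)$.

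Put $j=d-i$, and suppose that $0\le j<c$. Write $\gamma=a+\varpi^jZ$ with $R_i=\OO_v[Z]$, and let $p(x)=x^2-p_1x+p_0$ be the characteristic polynomial of $Z$. In a suitable basis, $Z$ has matrix $\left(\begin{smallmatrix}0&1\\-p_0&p_1\end{smallmatrix}\right)$. The fixed lines are spanned by the vectors $(1,x)$ with $p(x)\equiv0\pmod{\varpi^{c-j}}$, so
\[
|\tau_i|=q^j\,\bigg|\sum_{\substack{x\bmod\varpi^{c-j}\\p(x)\equiv0}}\chi_v(a+\varpi^jx)\bigg|.
\]
If $p$ is separable modulo $\varpi$, which forces $i=0$, then the sum has at most two terms. Otherwise, it has one term when $j=c-1$. When $j\le c-2$, the set of roots is stable under adding multiples of $\varpi^{c-j-1}$. The sum then vanishes, since $\chi_v$ is nontrivial on $1+\varpi^{c-1}\OO_v$.

Thus if $d<c$, only $i=0$ contributes to \eqref{eqn:lattices}, and $L|J_v|\le2\zeta_v(1)$. If $d\ge c$, only $i\le d-c+1$ contribute, and \eqref{eqn:usum} gives
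\[
L|J_v|\le q^{-d}\big(q^{d-c}\zeta_v(1)\psi(c)+q^{d-c+1}q^{c-1}\big)=\frac{q+1}{q-1}+1=2\zeta_v(1).
\]

\emph{Claim (4).} Here $K_v$ must be a field. If $v(\det\gamma)$ is even, we can scale $\gamma$ to a unit, and $d\ge0$. If it is odd, then $K_v$ is ramified, we can scale $\gamma$ to a uniformizer, and $d=-\frac12$. In both cases $v(\Delta)\ge0$.

Let $\Theta=\tr\sigma'$ and $N=\dim\sigma'$, so that $\mu_v=\frac{q^2N}{2(q+1)}$. The volume of $T$ is the ramification index of $K_v$. So by \eqref{eqn:pseudo},
\begin{equation}\label{eqn:LJ}
L|J_v|=q^{-d}|\Theta(\gamma)|\cdot\begin{cases}q/(q+1)&\text{if $K_v$ is unramified,}\\1/2&\text{if $K_v$ is ramified.}\end{cases}
\end{equation}
The bound $|\Theta|\le N$ gives $W_v^0\le\frac q{q+1}N$ and $W_v^1\le\frac{\sqrt q}2N$, whose sum is $t(q)\mu_v$. It remains to show that
\begin{equation}\label{eqn:goal}
(L|J_v|)^2\le|4|_v^{-1}\frac{q^2N}{q+1}=2|4|_v^{-1}\mu_v.
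\end{equation}
For $N=1$, this follows from the bounds just given.

So let $\sigma$ be supercuspidal, twisted to have minimal conductor exponent $c$. The image of $K_v^\times\cap(1+\mathfrak P^{c-1})$ in $T$ is $T_j$, and $|\Theta|$ is constant on its cosets. Here, by Formula \ref{form:dimJL},
\begin{alignat*}{3}
j&=\lfloor c/2\rfloor,&\qquad[T:T_j]&=(q+1)q^{j-1}\le\tfrac{q+1}2N&\qquad&\text{if $K_v$ is unramified,}\\
j&=\lfloor(c-1)/2\rfloor,&[T:T_j]&=2q^j\le\tfrac{2q}{q+1}N&&\text{if $K_v$ is ramified.}
\end{alignat*}
In both cases, $N\le2q^j$ and $[T:T_j]\ge2$. We claim that
\begin{equation}\label{eqn:charbound}
q^{-2d}|\Theta(\gamma)|^2\le2\,[T:T_j]\,q^{v(\fd)}.
\end{equation}
If $\gamma\in T_j$, then $d\ge j$ and the left side is at most $4$, so the claim holds. Otherwise, since each subgroup $T_i$ is defined by the condition $d\ge i$, the function $|\Delta|_v=q^{-2d-v(\fd)}$ is constant on $\gamma T_j$. Schur orthogonality and the Weyl integration formula on the compact group $A^\times/F_v^\times$ give
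\[
\frac12\int_T|\Delta(x)|_v\,|\Theta(x)|^2\,dx\le1
\]
for the Haar probability measure on $T$. Restricting the integral to $\gamma T_j$ proves \eqref{eqn:charbound}.

Finally, $q^{v(\fd)}=1$ if $K_v$ is unramified, and $q^{v(\fd)}\le q|4|_v^{-1}$ if it is ramified. Substituting \eqref{eqn:charbound} and the bounds for $[T:T_j]$ into \eqref{eqn:LJ} gives \eqref{eqn:goal} in both cases.
\end{proof}

\begin{thebibliography}{99}

\bibitem{armitage-frohlich} J.~V. Armitage and A. Fr\"ohlich. Classnumbers and unit signatures. \emph{Mathematika}, 14:94--98, 1967.

\bibitem{bstttz} M. Bhargava, A. Shankar, T. Taniguchi, F. Thorne, J. Tsimerman, and Y. Zhao. Bounds on 2-torsion in class groups of number fields and integral points on elliptic curves. \emph{J. Amer. Math. Soc.}, 33:1087--1099, 2020.

\bibitem{binder} J. Binder. Fields of rationality of cusp forms. arXiv:1502.00976.

\bibitem{booker-lee} A.~R. Booker and M. Lee. Dimensions of spaces of modular forms. arXiv:2512.12546.

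\bibitem{brauer} R. Brauer. On the zeta-functions of algebraic number fields. \emph{Amer. J. Math.}, 69:243--250, 1947.

\bibitem{carayol} H. Carayol. Repr\'esentations cuspidales du groupe lin\'eaire. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 17:191--225, 1984.

\bibitem{casselman} W. Casselman. On some results of Atkin and Lehner. \emph{Math. Ann.}, 201:301--314, 1973.

\bibitem{clozel-delorme} L. Clozel and P. Delorme. Le th\'eor\`eme de Paley--Wiener invariant pour les groupes de Lie r\'eductifs II. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 23:193--228, 1990.

\bibitem{cohen-stromberg} H. Cohen and F. Str\"omberg. \emph{Modular forms: a classical approach}. American Mathematical Society, 2017.

\bibitem{fraczyk} M. Fr\k{a}czyk. Strong limit multiplicity for arithmetic hyperbolic surfaces and 3-manifolds. arXiv:1612.05354.

\bibitem{fraczyk-raimbault} M. Fr\k{a}czyk and J. Raimbault. Betti numbers of Shimura curves and arithmetic three-orbifolds. arXiv:1810.10515.

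\bibitem{gelbart-jacquet} S. Gelbart and H. Jacquet. Forms of $\GL(2)$ from the analytic point of view. In \emph{Proc. Sympos. Pure Math.} 33, Part 1, pages 213--251, 1979.

\bibitem{kazhdan} D. Kazhdan. Cuspidal geometry of $p$-adic groups. \emph{J. Analyse Math.}, 47:1--36, 1986.

\bibitem{knightly-martin} A. Knightly and K. Martin. Counting newforms with prescribed ramified supercuspidal components. arXiv:2511.14587.

\bibitem{lmr} D.~D. Long, C. Maclachlan, and A.~W. Reid. Arithmetic Fuchsian groups of genus zero. \emph{Pure Appl. Math. Q.}, 2:569--599, 2006.

\bibitem{gmartin} G. Martin. Dimensions of the spaces of cusp forms and newforms on $\Gamma_0(N)$ and $\Gamma_1(N)$. \emph{J. Number Theory}, 112:298--331, 2005.

\bibitem{kmartin} K. Martin. Refined dimensions of cusp forms, and equidistribution and bias of signs. \emph{J. Number Theory}, 188:1--17, 2018.

\bibitem{matz} J. Matz. Limit multiplicities for $\mathrm{SL}_2(\OO_F)$ in $\mathrm{SL}_2(\mathbb R^{r_1}\oplus\mathbb C^{r_2})$. \emph{Groups Geom. Dyn.}, 13:841--881, 2019.

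\bibitem{ppv} O. Padurariu, S.~W. Park, and J. Voight. Unexpected primes of good reduction in quotients of modular and Shimura curves. arXiv:2607.11248.

\bibitem{poitou} G. Poitou. Sur les petits discriminants. \emph{S\'eminaire Delange--Pisot--Poitou}, 18e ann\'ee, no.~6, 1976/77.

\bibitem{raimbault} J. Raimbault. On the convergence of arithmetic orbifolds. arXiv:1311.5375.

\bibitem{ross} E. Ross. Newspaces with nebentypus: an explicit dimension formula and classification of trivial newspaces. arXiv:2407.08881.

\bibitem{rlwx} E. Ross, A. van Lidth, M.~R. Wolf, and H. Xue. Proportion of Atkin--Lehner sign patterns and Hecke eigenvalue equidistribution. Preprint, 2025.

\bibitem{serre} J.-P. Serre. R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke $T_p$. \emph{J. Amer. Math. Soc.}, 10:75--102, 1997.

\bibitem{shimura} G. Shimura. The special values of the zeta functions associated with Hilbert modular forms. \emph{Duke Math. J.}, 45:637--679, 1978.

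\bibitem{shin-templier} S.~W. Shin and N. Templier. Sato--Tate theorem for families and low-lying zeros of automorphic $L$-functions. \emph{Invent. Math.}, 203:1--177, 2016.

\bibitem{tv} M.~A. Tsfasman and S.~G. Vl\u{a}du\c{t}. Infinite global fields and the generalized Brauer--Siegel theorem. \emph{Mosc. Math. J.}, 2:329--402, 2002.

\bibitem{tunnell} J.~B. Tunnell. On the local Langlands conjecture for $\GL(2)$. \emph{Invent. Math.}, 46:179--200, 1978.

\bibitem{weinstein} J. Weinstein. Hilbert modular forms with prescribed ramification. \emph{Int. Math. Res. Not.}, 2009. arXiv:0801.4416.

\bibitem{zhang-zhou} Y. Zhang and Y. Zhou. Rankin--Cohen brackets of Hilbert Hecke eigenforms. arXiv:2405.17887.

\bibitem{zimmert} R. Zimmert. Ideale kleiner Norm in Idealklassen und eine Regulatorabsch\"atzung. \emph{Invent. Math.}, 62:367--380, 1981.

\end{thebibliography}

\end{document}
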